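\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\curl}{\operatorname{curl}}
\newcommand{\sm}{O(\delta^{+})}
\newcommand{\ol}{\overline}

\title{Quantitative thermo-acoustic imaging with incomplete data:\\
Two heat sensors determine the medium}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that, at one frequency, the total heat deposited in two arbitrarily
small balls inside a body determines the permittivity and the conductivity of
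the whole body. The heat is recorded for all currents in an arbitrarily small
exterior antenna. The only geometric requirement is that no ball contained in
the body meets both sensors, which can be arranged in every body that is not a
ball. The result holds for the Helmholtz equation with bounded coefficients
and for Maxwell's equations, with an unknown Gr\"uneisen coefficient. The
readings contain no phase and no spatial resolution, yet they determine the
full scattering data with H\"older stability. We finally show that the
geometric requirement is essentially sharp at zero frequency, and that in the
scalar model it can be removed by varying the boundary impedance.
\end{abstract}

\noindent{\footnotesize Mathematics Subject Classification (MSC2020): 35R30,
35J05, 35Q61}

\section{Introduction}

Thermo-acoustic tomography is a hybrid imaging modality. Microwaves heat a
tissue, the tissue emits ultrasound, and the ultrasound is used to map the
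deposited energy. The quantitative step asks for the electromagnetic
coefficients behind this map. For the Helmholtz model, Bal, Ren, Uhlmann and
Zhou \cite{BRUZ} recovered the absorption from a well-chosen illumination, and
Ammari, Garnier, Jing and Nguyen \cite{AGJN} found an exact formula for it.
More general scalar equations are treated in \cite{BU}, and Maxwell's system
in \cite{BRUZ,BZ}. In all these works, the coefficients are recovered where
the energy is measured. The paper \cite{AGJN} closes with the problem of
incomplete measurements, in which the energy is known only on an open subset
of the body.

Our aim is to determine the coefficients in the rest of the body. We show that
this is possible under a simple geometric condition on the subset. Moreover,
the energy need not be resolved in space: its integrals over finitely many
small balls are enough, and two balls suffice if they are far enough apart.

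We now fix the model. Let $X\subset\R^d$, $d=2$ or $3$, be a bounded open set
whose exterior $E=\R^d\setminus\ol X$ is connected, and fix $k>0$. The medium
is described by $\eps=n+\ii q/k$, where $n$ is the relative permittivity,
$q\geq0$ is the absorption coefficient (conductivity), and $\eps=1$ in $E$.
Let $P$ be one of the operators
\begin{equation}\label{eq:P}
Pu=-\Delta u-k^2\eps u,\qquad\qquad Pu=\curl\curl u-k^2\eps u ,
\end{equation}
with $u$ a vector field and $d=3$ in the second case. For a compactly
supported $b\in L^2$, let $Gb$ be the solution of $Pu=b$ satisfying the
Sommerfeld, respectively Silver--M\"uller, radiation condition. With $n=1$,
the first case is the radiating problem that is approximated in \cite{AGJN} by
a Robin condition.

The antenna is an arbitrary ball $A$ with $\ol A\subset E$. A \emph{sensor} is
an open ball $U_i$ with $\ol U_i\subset X$. Its \emph{reading} for the current
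$b$ is the number
\begin{equation}\label{eq:Q}
Q_i(b)=\int_{U_i}\gamma\,|Gb|^2\,dx,\qquad b\in L^2(A).
\end{equation}
The weight $\gamma$ is unknown. Physically, it is the product of $q$ and the
Gr\"uneisen coefficient.

Our main result, Theorem \ref{thm:main}, states that \emph{if no closed ball
contained in $\ol X$ meets the closures of all the sensors, then their
readings determine $n$ and $q$ in all of $X$}. For example, in a body lying
between two parallel planes, any two sensors whose distance exceeds the
distance between the planes will do. The readings also determine the operator
$G$ in $E$, that is, the full data of inverse scattering, with H\"older
stability.

We use the readings only to compare the sizes of the fields in two media.
Place a fictitious source at a point $y$ of the second medium. Look for an
exterior current that imitates its field on one sensor, and let this current
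radiate in the first medium. Finding the current is severely ill-posed.
Nevertheless, the field that it produces far away stays bounded, provided that
$y$ is closer to the exterior than to the sensor. This follows from a sharp
three-sphere inequality. Under our hypothesis, each $y$ has this property for
some sensor. The local constructions turn out to be compatible, and gluing
them shows that the two media scatter identically.

The closest earlier technique is the continuation of a mixed Green kernel,
which solves the equation of one medium in the first variable and that of
another medium in the second. It is used in \cite{OAI} for the anisotropic
Calder\'on problem on one boundary patch, and in \cite{CJLT} for potentials.
The underlying method of common bases goes back to the theory of separately
harmonic functions \cite{Zer}. Our transfer operators are regularized kernels
of this kind, although we use no result from these papers. They start from
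Green functions that agree on a common open set, whereas here sources and
sensors are separated by unknown material and no field value is measured.
Logarithmic Carleman weights were brought into partial data problems in
\cite{KSU}. For field measurements on disjoint sets, see \cite{IUY} for
uniqueness in the plane, \cite{DKN} for counterexamples, and \cite{LO,Yl} for
the wave equation.

Section \ref{sec:prel} defines proper sets of sensors and collects the known
results that we need. Section \ref{sec:three} proves the three-sphere
inequality, and Section \ref{sec:transfer} constructs the transfer operators.
Section \ref{sec:main} contains the main theorem. Section \ref{sec:geom}
discusses the geometric condition and treats the Robin model of \cite{AGJN}
with a variable impedance.

\section{Preliminaries}\label{sec:prel}

\begin{definition}
The sensors $U_1,\dots,U_N$ form a \textbf{proper set of sensors} if
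\begin{equation}\label{eq:proper}
\max_{i}\dist(y,U_i)>\dist(y,E)\qquad\text{for all }y\in\ol X .
\end{equation}
Equivalently, no closed ball contained in $\ol X$ meets every $\ol U_i$.
\end{definition}

\begin{proposition}\label{prop:proper}
\textup{(i)} If $\ol X$ is not a ball, there is a proper set of two sensors,
and their radii can be taken arbitrarily small.

\textup{(ii)} Let $\omega\subset X$ be open. If no closed ball contained in
$\ol X$ contains $\omega$, then $\omega$ contains a proper set of sensors.
\end{proposition}

\begin{proof}
(i) Let $r$ be the largest radius of a closed ball in $\ol X$. Adding a point
to a closed ball increases its diameter, so $2r<\operatorname{diam}X$. Two
small balls in $X$ at distance greater than $2r$ satisfy \eqref{eq:proper}.

(ii) For each $y\in\ol X$ there is $z\in\omega$ with $|y-z|>\dist(y,E)$. The
inequality persists if $z$ is replaced by a small ball around it and $y$ by a
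nearby point. We conclude by compactness of $\ol X$.
\end{proof}

\begin{definition}
Fix $M\geq1$. A medium $(\eps,\gamma)$ is \textbf{admissible} if $\eps=1$ in
$E$, $q\geq0$, $M^{-1}\leq\gamma\leq M$ on the sensors, and
\begin{itemize}
\item[(i)] $\|\eps\|_{L^\infty}\leq M$ in the Helmholtz case;
\item[(ii)] $\|\eps\|_{W^{2,\infty}(\R^3)}\leq M$ and $n\geq M^{-1}$ in the
Maxwell case.
\end{itemize}
\end{definition}

Constants $C,\alpha>0$ may change from line to line. They depend on $k$, $M$
and the sets involved, but not on the admissible media or on the noise level
$\delta\in(0,1/2]$. We write $\sm$ for a quantity bounded by $C\delta^\alpha$.
The symbol $\|T\|_{L'\to L}$ denotes the norm of $f\mapsto(Tf)|_L$ from
$L^2(L')$ to $L^2(L)$, where $f$ is extended by zero, and
$\|T\|_L=\|T\|_{L\to L}$. The transpose $T^t$ refers to the bilinear pairing
$\int f\cdot g$.

The forward problems are uniquely solvable \cite{CK,Monk}, and
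\begin{equation}\label{eq:G}
G^t=G,\qquad \|G\|_L\leq C\quad\text{for every compact }L\subset\R^d .
\end{equation}
The bound is uniform by compactness. In the Helmholtz case, the admissible
$\eps$ form a weak-$*$ compact set and the free resolvent is compact on
$L^2(L)$. In the Maxwell case, they form a compact subset of $L^\infty$, on
which $G$ depends continuously.

Weak solutions of $Pu=0$ belong to $H^2_{\rm loc}$ and satisfy
\begin{equation}\label{eq:ineq}
|\Delta u|\leq C(|u|+|\nabla u|).
\end{equation}
In the Maxwell case this holds because $\operatorname{div}(\eps u)=0$, so that
$\Delta u=-k^2\eps u-\nabla(u\cdot\nabla\eps/\eps)$. By interior estimates,
the $H^2$ norm of a solution of \eqref{eq:ineq} on a compact set is controlled
by its $L^2$ norm on a neighborhood. Until the last step of the argument, we
use only unique solvability, \eqref{eq:G} and \eqref{eq:ineq}. The two
equations can therefore be treated together.

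Call a smooth real function $\psi$ \emph{$2$-convex} if
$\psi''(e,e)+\psi''(e',e')>0$ for all orthonormal vectors $e,e'$. If $\psi$ is
$2$-convex and $\nabla\psi\neq0$ on a closed ball $\ol B$, then $\psi$
satisfies H\"ormander's sub-ellipticity condition. Hence the classical
Carleman estimate
\begin{equation}\label{eq:carl}
\tau^3\|e^{\tau\psi}w\|_{L^2}^2+\tau\|e^{\tau\psi}\nabla w\|_{L^2}^2
\leq C\|e^{\tau\psi}\Delta w\|_{L^2}^2,\qquad w\in H^2_0(B),
\end{equation}
holds for large $\tau$; see \cite{LRL}. It applies componentwise to vector
fields. We also use the standard H\"older propagation of smallness, which
follows from the local Carleman estimate and a chain of balls \cite{LRL}.

\begin{proposition}\label{prop:small}
Let $\Omega$ be a connected open set, and let $B\Subset\Omega$ be a ball.
Consider a family of solutions of \eqref{eq:ineq} in $\Omega$ that is bounded
in $L^2$ on every compact subset. For each compact $L\subset\Omega$ there are
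$C,\alpha>0$ such that $\|u\|_{H^2(L)}\leq C\|u\|_{L^2(B)}^\alpha$ for all $u$
in the family.
\end{proposition}

\begin{lemma}\label{lem:op}
Let $\mathcal D$ send compactly supported $L^2$ functions in $E$ to solutions
in $E$ of the free equation \textup{(}$\eps=1$\textup{)}. Assume that
$\mathcal D$ equals its transpose or its adjoint, and that
$\|\mathcal D\|_L\leq C$ for every compact $L\subset E$. If
$\|\mathcal D\|_B=\sm$ for one ball $B\Subset E$, then $\|\mathcal D\|_L=\sm$
for every compact $L\subset E$.
\end{lemma}

\begin{proof}
Proposition \ref{prop:small} in $E$ gives $\|\mathcal D\|_{B\to L}=\sm$. By
symmetry, $\|\mathcal D\|_{L\to B}=\sm$. Apply the proposition once more.
\end{proof}

Finally, we recall the uniqueness theorems for full boundary data.

\begin{proposition}\label{prop:full}
Let $B$ be a smooth bounded domain.

\textup{(i)} If $\eps_1,\eps_2\in L^\infty(B;\mathbb C)$ and the $H^1(B)$
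solutions of the two Helmholtz equations have the same set of Cauchy data,
then $\eps_1=\eps_2$. See \cite{SU,NSU} for $d=3$ and \cite{Bu,BIY} for $d=2$.

\textup{(ii)} Let $\eps_j\in C^1(\ol B)$, $\operatorname{Re}\eps_j>0$,
$\operatorname{Im}\eps_j\geq0$, and $\eps_1=\eps_2$ near $\partial B$. If the
$H(\curl,B)$ solutions of the two Maxwell systems have the same set of traces
$(\nu\times u,\nu\times\curl u)$, then $\eps_1=\eps_2$ \cite{CZ}.
\end{proposition}

\section{The three-sphere inequality}\label{sec:three}

We need a three-sphere inequality with the optimal exponent for a family of
spheres that passes through infinity. After an inversion, infinity becomes a
point at which the equation is singular. We remove this point by a minimum
principle for the exponent itself.

Let $\Omega$ be open. Let $\mathcal F$ be a family of pairs $(u,\tau)$ with
$u\in H^2_{\rm loc}(\Omega)$ and $\tau\geq0$. Assume that on each compact
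subset of $\Omega$ the functions $u$ are bounded in $H^1$ and satisfy
\eqref{eq:ineq} with a common constant. For $x\in\Omega$, set
\[
\Theta(x)=\sup\Big\{s:\ \sup_{(u,\tau)\in\mathcal F}e^{s\tau}\|u\|_{H^1(B)}<\infty
\ \text{ for some ball $B$ centered at $x$}\Big\}.
\]
Then $\Theta:\Omega\to[0,\infty]$ is lower semicontinuous.

\begin{lemma}\label{lem:min}
Let $\Sigma\subset\Omega$ be compact, and let $\psi$ be $2$-convex near
$\Sigma$. If $\Theta\geq\psi$ on $\partial\Sigma$, then $\Theta\geq\psi$ on
$\Sigma$.
\end{lemma}

\begin{proof}
We first show that if $\psi$ is $2$-convex and $\Theta-\psi$ has a finite
local minimum at $x_0$, then $\nabla\psi(x_0)=0$. Suppose not. After adding a
constant to $\psi$, we have $\Theta(x_0)=\psi(x_0)$. Put
$\varphi=\psi-\beta|x-x_0|^2$. For small $\beta,r>0$, the function $\varphi$
is $2$-convex without critical points on $\ol B(x_0,r)$, and $\Theta\geq\psi$
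there. On the shell $\Sigma_0=\{r/2\leq|x-x_0|\leq r\}$ we have
$\Theta\geq\varphi+4\sigma$, where $\sigma=\beta r^2/16$. Covering $\Sigma_0$
by finitely many small balls, we obtain
\[
\|e^{\tau\varphi}u\|_{L^2(\Sigma_0)}+\|e^{\tau\varphi}\nabla u\|_{L^2(\Sigma_0)}
\leq Ce^{-2\sigma\tau},\qquad(u,\tau)\in\mathcal F .
\]
Apply \eqref{eq:carl} with the weight $\varphi$ to $\chi u$, where
$\chi\in C_c^\infty(B(x_0,r))$ equals $1$ on $B(x_0,r/2)$. For large $\tau$
the lower order terms from \eqref{eq:ineq} are absorbed, and the last
inequality follows with $B(x_0,r/2)$ in place of $\Sigma_0$. For bounded
$\tau$ it is trivial. Hence $\Theta(x_0)\geq\varphi(x_0)+\sigma$, a
contradiction.

Critical points are now excluded by translating $\psi$, a device from the
theory of viscosity solutions \cite{BG}. For small $a\in\R^d$, let
\[
m(a)=\min_{x\in\Sigma}\big(\Theta(x)-\psi(x-a)\big),
\]
and suppose that $m(0)<0$. For small $a$, the minimum is attained at an
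interior point $x_a$ of $\Sigma$, so $\nabla\psi(x_a-a)=0$. Therefore
\[
m(a')\leq\Theta(x_a)-\psi(x_a-a')\leq m(a)+C|a-a'|^2 .
\]
Exchanging $a$ and $a'$, we see that $m$ is constant near $0$. It follows that
\[
\Theta(x_0)-\psi(x_0-a)\geq m(a)=m(0)=\Theta(x_0)-\psi(x_0).
\]
Thus $\psi$ has a local maximum at $x_0$, which contradicts $2$-convexity.
\end{proof}

For distinct points $z,z'$ and numbers $c_-<0<c_+$, set
\begin{equation}\label{eq:h}
h(x)=\log\frac{|x-z'|}{|x-z|},\qquad U=\{h>c_+\},\qquad U'=\{h<c_-\}.
\end{equation}
The sets $U$ and $U'$ are balls containing $z$ and $z'$, respectively.

\begin{proposition}\label{prop:three}
Consider a family of pairs $(u,t)$ with $t>0$. Assume that the functions $u$
satisfy \eqref{eq:ineq} in $\R^d\setminus\ol{U'}$, are bounded in $L^2$ on
every compact subset of this set, and satisfy $\|u\|_{L^2(U)}\leq Ct$. Let
$0<\theta<1$, and let $L$ be a compact set on which
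\[
\frac{h-c_-}{c_+-c_-}>\theta .
\]
Then $\|u\|_{L^2(L)}\leq C't^\theta$ for all pairs in the family.
\end{proposition}

\begin{proof}
We may assume that $t=e^{-\tau}\leq1$ and $z=0$. Put $\xi=x/|x|^2$ and
$p=z'/|z'|^2$. In the variable $\xi$ we have $h=\log(|z'|\,|\xi-p|)$. The
Kelvin transforms $|\xi|^{2-d}u(\xi/|\xi|^2)$ satisfy the assumptions
preceding Lemma \ref{lem:min} in $\Omega=\{h>c_-\}\setminus\{0\}$. The
corresponding function $\Theta$ is nonnegative, and $\Theta\geq1$ where
$h>c_+$.

Let $C_0$ be the supremum of $\log|\xi|+|\xi|^2$ over $\{h\leq c_++1\}$. For
small $s,r>0$, define
\begin{gather*}
\psi=\frac{h-c_--s}{c_+-c_-}+s\big(\log|\xi|+|\xi|^2-C_0\big),\\
\Sigma=\{c_-+s\leq h\leq c_++s,\ |\xi|\geq r\}.
\end{gather*}
The Hessian of $\log|\xi|$ is $|\xi|^{-2}(I-2\,\xi\otimes\xi/|\xi|^2)$, whose
trace on every plane is nonnegative. The same holds for $h$, so $\psi$ is
$2$-convex.

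We have $\psi\leq0$ where $h=c_-+s$, and $\psi\leq1$ where $h=c_++s$. If $r$
is small enough in terms of $s$, then also $\psi\leq0$ where $|\xi|=r$. Lemma
\ref{lem:min} gives $\Theta\geq\psi$ on $\Sigma$. Letting $r\to0$ and then
$s\to0$, we obtain
\[
\Theta\geq\frac{h-c_-}{c_+-c_-}\qquad\text{where }c_-<h\leq c_+,\ \xi\neq0 .
\]
The required estimate thus holds near each point of the compact set
$L\setminus U$. On $U$ it holds by assumption.
\end{proof}

\section{The transfer operators}\label{sec:transfer}

From now on we consider two admissible media $(\eps_j,\gamma_j)$, $j=1,2$,
with operators $P_j$, $G_j$ and readings $Q^j_i$. We assume that
\begin{equation}\label{eq:delta}
|Q^1_i(b)-Q^2_i(b)|\leq\delta\|b\|_{L^2}^2,\qquad b\in L^2(A),\quad i=1,\dots,N .
\end{equation}
The next lemma is the only place where \eqref{eq:delta} is used. Its last step
is Douglas's factorization argument \cite{Dou}.

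\begin{lemma}\label{lem:fact}
Let $Y\subset E$ be compact. There are a positive number $\eta=\sm$ and
operators $S_i$ on $L^2(U_i)$ with $\|S_i\|\leq M$ such that
\begin{equation}\label{eq:fact}
\|G_1b-S_i(G_2b|_{U_i})\|_{L^2(U_i)}\leq\eta\|b\|_{L^2},\qquad b\in L^2(Y).
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{eq:G}, the adjoint of $G_j$ is $G_j^*f=\ol{G_j\ol f}$. The
self-adjoint operator
\[
\mathcal D=G_1^*\gamma_1\mathbf 1_{U_i}G_1-G_2^*\gamma_2\mathbf 1_{U_i}G_2
\]
takes values in solutions of the free equation in $E$, since that equation is
real. By \eqref{eq:delta}, $\|\mathcal D\|_A\leq\delta$. Lemma \ref{lem:op}
gives $\|\mathcal D\|_Y=\sm$. Hence, for a suitable $\eta=\sm$,
\[
\|G_1b\|_{L^2(U_i)}^2\leq M^2\|G_2b\|_{L^2(U_i)}^2+\eta^2\|b\|_{L^2}^2,
\qquad b\in L^2(Y).
\]
So $(MG_2b|_{U_i},\eta b)\mapsto G_1b|_{U_i}$ is a contraction on a subspace
of $L^2(U_i)\oplus L^2(Y)$. Extend it to a contraction
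$(f,g)\mapsto C_1f+C_2g$ on the whole space, and take $S_i=MC_1$.
\end{proof}

Fix $\lambda\in(0,1)$, a sensor $U=U_i=B(x_i,r_i)$, and a point $z'\in E$. Let
\[
z=x_i+r_i^2\,\frac{z'-x_i}{|z'-x_i|^2}\in U
\]
be the inverse of $z'$ in the sphere $\partial U$. With $h$ as in
\eqref{eq:h}, we then have $U=\{h>c_+\}$ for $c_+=\log(|z'-x_i|/r_i)>0$.
Define the ball
\[
D=\{h<\log\lambda\}=\{y:\ |y-z'|<\lambda|y-z|\}.
\]
Choose $c_-<\log\lambda$ so that $U'=\{h<c_-\}$ has its closure in $E$. Then
$\ol{U'}\subset D$ and $\ol U\cap\ol D=\emptyset$. Let $\eta$ and $S_i$ be
given by Lemma \ref{lem:fact} for a compact set $Y\supset\ol{U'}$.

The operator $T:L^2(U')\to L^2(U)$, $Tb=G_2b|_U$, is compact by interior
estimates. Let $T^\dagger$ be its pseudo-inverse, truncated to the singular
values greater than $\eta$. The \emph{transfer operator} and its transpose are
\begin{equation}\label{eq:K}
Kf=G_1T^\dagger(G_2f|_U),\qquad K^t\phi=G_2(T^\dagger)^t(G_1\phi|_{U'}).
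\end{equation}
Note that $P_1Kf=0$ outside $\ol{U'}$ and $P_2K^t\phi=0$ outside $\ol U$.

\begin{proposition}\label{prop:K}
For all compact sets $L\subset\R^d\setminus\ol D$ and $L'\subset D$,
\begin{align}
\|K\|_{L'\to L}&\leq C,\label{eq:K1}\\
\|K-G_1\|_{U'\to L}&=\sm,\label{eq:K2}\\
\|K-S_iG_2\|_{L'\to U}&=\sm.\label{eq:K3}
\end{align}
\end{proposition}

\begin{proof}
Let $\Pi_t$ and $\Pi'_t$ be the spectral projections of $T^*T$ and $TT^*$ on
$[0,t^2]$. Then
\[
\|T\Pi_t\|\leq t,\quad\|T^*\Pi'_t\|\leq t,\quad
T^\dagger T=I-\Pi_\eta,\quad TT^\dagger=I-\Pi'_\eta .
\]
Put $\vartheta=(\log\lambda-c_-)/(c_+-c_-)\in(0,1)$. Since $h>\log\lambda$ on
$L$ and $h<\log\lambda$ on $L'$, we can choose $\theta\in(\vartheta,1)$ and
$\theta'\in(1-\vartheta,1)$ such that
\[
\frac{h-c_-}{c_+-c_-}>\theta\ \text{ on }L,\qquad
\frac{c_+-h}{c_+-c_-}>\theta'\ \text{ on }L' .
\]
The essential point is that $\theta+\theta'>1$.

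Let $t\geq\eta$, and let $b$ be a unit vector in the range of $\Pi_t$. By
\eqref{eq:fact}, $\|G_1b\|_{L^2(U)}\leq(M+1)t$. Proposition \ref{prop:three}
and \eqref{eq:G} give
\begin{equation}\label{eq:a}
\|G_1\Pi_t\|_{U'\to L}\leq Ct^\theta,\qquad t\geq\eta .
\end{equation}
Next, let $e$ be a unit vector in the range of $\Pi'_t$. On $U'$ we have
$G_2\ol e=\ol{T^*e}$, whose norm is at most $t$. Proposition \ref{prop:three},
with the roles of $z$ and $z'$ exchanged, gives
$\|G_2\ol e\|_{L^2(L')}\leq Ct^{\theta'}$. Since
$\int_UG_2f\cdot\ol e=\int f\cdot G_2\ol e$, we get
\begin{equation}\label{eq:b}
\|\Pi'_tG_2\|_{L'\to U}\leq Ct^{\theta'} .
\end{equation}

Put $t_l=2^l\eta$ and write $T^\dagger=\sum_{l\geq1}\Lambda_l$, where
$\Lambda_l$ corresponds to the singular values in $(t_l/2,t_l]$. Then
$\Lambda_l=\Pi_{t_l}\Lambda_l\Pi'_{t_l}$ and $\|\Lambda_l\|\leq2/t_l$.
Moreover, $\Lambda_l=0$ unless $t_l\leq2\|T\|\leq C$. By \eqref{eq:a} and
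\eqref{eq:b},
\[
\|K\|_{L'\to L}\leq C\sum_{t_l\leq C}t_l^{\theta+\theta'-1}\leq C,\qquad
\|T^\dagger G_2\|_{L'\to U'}\leq C\sum_{l\geq1}t_l^{\theta'-1}\leq C\eta^{\theta'-1}.
\]
The first bound is \eqref{eq:K1}.

For $f\in L^2(U')$ we have $Kf-G_1f=-G_1\Pi_\eta f$, so \eqref{eq:K2} follows
from \eqref{eq:a}. Finally, for $f\in L^2(L')$ we have, on $U$,
\[
Kf-S_iG_2f=(G_1-S_iT)\,T^\dagger G_2f-S_i\Pi'_\eta G_2f .
\]
The first term has norm at most $C\eta\cdot\eta^{\theta'-1}\|f\|$ by
\eqref{eq:fact}, and the second at most $C\eta^{\theta'}\|f\|$ by
\eqref{eq:b}. This proves \eqref{eq:K3}.
\end{proof}

\section{Uniqueness and stability}\label{sec:main}

Assume now that the sensors form a proper set. Fix $R$ with $\ol X\subset B_R$.
For $\kappa=(i,z')\in\{1,\dots,N\}\times E$ and $\lambda\in(0,1)$, let
\[
V_\kappa=\{y:\ |y-z'|<\lambda\dist(y,U_i)\}.
\]
We attach the index $\kappa$ to the objects of Section \ref{sec:transfer}.
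Since $z_\kappa\in U_i$, we have $z'\in V_\kappa\subset D_\kappa$.

Every $y\in\R^d$ satisfies $|y-z'|<\dist(y,U_i)$ for some $(i,z')$. This is
\eqref{eq:proper} if $y\in\ol X$, and otherwise we take $z'=y$. By compactness
we can fix $\lambda<1$ and a finite set $Z\subset E$ such that the sets
$V_\kappa$, $\kappa\in\mathcal I=\{1,\dots,N\}\times Z$, cover $\ol B_{R+1}$.
For every $\kappa\in\{1,\dots,N\}\times E$, choose $U'_\kappa$ so small that
its closure lies in $E\cap V_\kappa$. Enlarging $Z$, we may assume that the
balls $U'_\kappa$, $\kappa\in\mathcal I$, cover the shell
$\{R\leq|y|\leq R+1\}$. Finally, fix a ball $F$ whose closure meets neither
$\ol B_{R+1}$ nor any $\ol D_\kappa$, $\kappa\in\mathcal I$. All these choices
are independent of the media and of $\delta$.

Apply Lemma \ref{lem:fact} with $Y=\bigcup_{\kappa\in\mathcal I}\ol{U'_\kappa}$.
In this way, all transfer operators attached to the sensor $U_i$ share the
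same $S_i$. For $\phi\in L^2(F)$ with $\|\phi\|_{L^2}\leq1$, set
\[
v=G_1\phi,\qquad v_\kappa=K_\kappa^t\phi .
\]
Then $P_2v_\kappa=0$ in $D_\kappa$. By the transposes of \eqref{eq:K1} and
\eqref{eq:K2}, $v_\kappa$ is uniformly bounded in $L^2$ on compact subsets of
$D_\kappa$, and
\begin{equation}\label{eq:vU}
\|v_\kappa-v\|_{L^2(U'_\kappa)}=\sm .
\end{equation}
Thus $v_\kappa$ approximately continues a wave of the first medium as a
solution of the equation of the second. We must check that continuations
entering the body from different sides agree.

\begin{lemma}\label{lem:glue}
Let $\kappa,\kappa'\in\mathcal I$. Each $y\in V_\kappa\cap V_{\kappa'}$ has a
neighborhood on which $\|v_\kappa-v_{\kappa'}\|_{H^2}=\sm$, uniformly in
$\phi$.
\end{lemma}

\begin{proof}
Suppose first that $\kappa$ and $\kappa'$ have the same point $z'$. The
difference $v_\kappa-v_{\kappa'}$ solves $P_2u=0$ in the convex set
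$D_\kappa\cap D_{\kappa'}$. By \eqref{eq:vU}, it is $\sm$ in $L^2$ near $z'$.
The claim follows from Proposition \ref{prop:small}.

Suppose next that they have the same sensor $U_i$. Let
$L'\subset D_\kappa\cap D_{\kappa'}$ be a closed ball centered at $y$, and let
$f$ be a unit vector of $L^2(L')$. The function $(K_\kappa-K_{\kappa'})f$
solves $P_1u=0$ in $\R^d\setminus(\ol D_\kappa\cup\ol D_{\kappa'})$. This set
is the complement of two closed balls, hence connected, and it contains
$\ol U_i$ and $\ol F$. The function is uniformly bounded in $L^2$ on compact
subsets by \eqref{eq:K1}, and it is $\sm$ in $L^2(U_i)$ by \eqref{eq:K3}.
Proposition \ref{prop:small} gives $\|K_\kappa-K_{\kappa'}\|_{L'\to F}=\sm$.
Transposing and using interior estimates, we obtain the claim.

In general, let $\kappa=(i,z'_1)$ and $\kappa'=(i',z'_2)$. By symmetry we may
assume that $\dist(y,U_{i'})\geq\dist(y,U_i)$. Then $y\in V_{\kappa''}$ for
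$\kappa''=(i',z'_1)\in\mathcal I$. The first case applies to
$\kappa,\kappa''$, and the second to $\kappa'',\kappa'$.
\end{proof}

We can now prove the main result.

\begin{theorem}\label{thm:main}
Let $U_1,\dots,U_N$ be a proper set of sensors. Consider two admissible media,
either for the Helmholtz equation with $d=2,3$ or for Maxwell's equations.
\begin{itemize}
\item[\textup{(i)}] For every compact $L\subset E$ there are $C,\alpha>0$ such
that \eqref{eq:delta} implies
\[
\|G_1-G_2\|_L\leq C\delta^\alpha .
\]
\item[\textup{(ii)}] If $Q^1_i(b)=Q^2_i(b)$ for all $i$ and all $b\in L^2(A)$,
then $n_1=n_2$ and $q_1=q_2$ in $X$.
\item[\textup{(iii)}] For the Helmholtz equation with $d=3$, \eqref{eq:delta}
implies
\[
\|\eps_1-\eps_2\|_{H^{-1}(\R^3)}\leq C|\log\delta|^{-2/3}.
\]
\end{itemize}
\end{theorem}

\begin{proof}
(i) Choose $\chi_\kappa\in C_c^\infty(V_\kappa\cap B_{R+1})$,
$\kappa\in\mathcal I$, whose sum equals $1$ near $\ol B_R$. Put
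$\chi_\infty=1-\sum_\kappa\chi_\kappa$ and
\[
w=\chi_\infty v+\sum_\kappa\chi_\kappa v_\kappa .
\]
Given $y\in\ol B_{R+1}$, choose $\kappa_0$ with $y\in V_{\kappa_0}$, and with
$y\in U'_{\kappa_0}$ if $|y|\geq R$. Near $y$ we have
\[
w-v_{\kappa_0}=\chi_\infty(v-v_{\kappa_0})
+\sum_\kappa\chi_\kappa(v_\kappa-v_{\kappa_0}).
\]
The sum is $\sm$ in $H^2$ near $y$ by Lemma \ref{lem:glue}. The first term
vanishes near $y$ if $|y|<R$. Otherwise it is $\sm$ in $H^2$ near $y$ by
\eqref{eq:vU}, because $v-v_{\kappa_0}$ solves the free equation in
$U'_{\kappa_0}$. Since $P_2v_{\kappa_0}=0$ near $y$, compactness gives
$\|P_2w\|_{L^2(B_{R+1})}=\sm$.

Outside a compact subset of $B_{R+1}$ we have $w=v$. Hence $w$ is outgoing and
$P_2w=\phi+g$, where $g$ is supported in $B_{R+1}$ and $\|g\|_{L^2}=\sm$. By
uniqueness, $w=G_2\phi+G_2g$. Restricting to $F$, we find
$(G_1-G_2)\phi=G_2g$ there, so $\|G_1-G_2\|_F=\sm$. Lemma \ref{lem:op},
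applied to $G_1-G_2$, completes the proof of (i).

(ii) Now \eqref{eq:delta} holds for every $\delta>0$. By (i), $G_1b=G_2b$ in
$E$ for all $b$ compactly supported in $E$. Fix $\chi\in C_c^\infty(B_R)$
equal to $1$ near $\ol X$. If $P_ju_j=0$ in $B_R$, then
\begin{equation}\label{eq:cut}
\chi u_j=G_jb_j,\qquad b_j=P_j(\chi u_j),\qquad
\|b_j\|_{L^2}\leq C\|u_j\|_{L^2(B_R)},
\end{equation}
and $b_j$ is supported in the compact set $\operatorname{supp}\nabla\chi\subset E$.
Given $u_1$, the function $(1-\chi)u_1+G_2b_1$ solves $P_2u=0$ in $B_R$ and
equals $u_1$ near $\partial B_R$. By symmetry, the two sets of Cauchy data on
$\partial B_R$ coincide. Proposition \ref{prop:full} gives $\eps_1=\eps_2$.

(iii) Put $f=\eps_1-\eps_2$. From $G_1-G_2=k^2G_2fG_1$, \eqref{eq:cut} and (i),
we obtain
\[
k^2\Big|\int fu_1u_2\Big|=\Big|\int b_2\,(G_1-G_2)b_1\Big|
\leq C\delta^\alpha\|u_1\|_{L^2(B_R)}\|u_2\|_{L^2(B_R)} .
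\]
For large $s$ and $|\xi|\leq s$, choose $\zeta_j\in\mathbb C^3$ with
$\zeta_j\cdot\zeta_j=0$, $|\zeta_j|=s$ and $\zeta_1+\zeta_2=-\ii\xi$. By
\cite{SU}, there are solutions $u_j=e^{\zeta_j\cdot x}(1+r_j)$ with
$\|r_j\|_{L^2(B_R)}\leq C/s$. Therefore
$|\hat f(\xi)|\leq C/s+Ce^{2Rs}\delta^\alpha$.

We may assume that $\delta$ is small. Taking $s=\alpha|\log\delta|/(4R)$, we
get $|\hat f(\xi)|\leq C/s$ for $|\xi|\leq s$. Splitting the frequencies at
$|\xi|=\rho\leq s$ yields $\|f\|_{H^{-1}}^2\leq C\rho s^{-2}+C\rho^{-2}$. The
choice $\rho=s^{2/3}$ proves (iii).
\end{proof}

Proposition \ref{prop:proper} now gives the following consequences. The second
concerns the problem of incomplete measurements raised in \cite{AGJN}.

\begin{corollary}\label{cor}
\textup{(i)} In every body that is not a ball, there are two arbitrarily small
sensors whose readings determine $n$ and $q$ everywhere.

\textup{(ii)} Let $\omega\subset X$ be an open set on which
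$M^{-1}\leq\gamma\leq M$. If no closed ball contained in $\ol X$ contains
$\omega$, then the energies $\gamma|Gb|^2$ on $\omega$, $b\in L^2(A)$,
determine $n$ and $q$ in all of $X$.
\end{corollary}

\begin{remark}
A logarithmic modulus is unavoidable in the Calder\'on problem even with full
boundary data \cite{Man}. Theorem \ref{thm:main}(i) shows that replacing the
full data by the readings changes the noise level only from $\delta$ to a
power of $\delta$. In particular, it does not change the exponent in a
logarithmic estimate.
\end{remark}

\section{The geometric condition and variable impedances}\label{sec:geom}

\subsection{Sharpness at zero frequency}

Let $d=3$ and $P=-\Delta+W$, where $0\leq W\leq M$ and $W=0$ in $E$. Let $Gb$
be the solution of $Pu=b$ that tends to zero at infinity, and keep
\eqref{eq:Q} with an arbitrary weight $M^{-1}\leq\gamma\leq M$. Properties
\eqref{eq:G} and \eqref{eq:ineq} hold. Hence Theorem \ref{thm:main} and
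Corollary \ref{cor} remain valid for $W$, with the same proofs. In this model,
the condition in Corollary \ref{cor}(ii) is also necessary, apart from the
borderline case of balls touching $\partial X$.

\begin{proposition}\label{prop:sharp}
Let $B$ be a ball with $\ol B\subset X$. There are distinct smooth potentials
$W_1,W_2$ such that $G_1b=G_2b$ in $B$ for all $b\in L^2(A)$.
\end{proposition}

\begin{proof}
Let $B=B(0,a)$, and choose $a'>a$ with $\ol B(0,a')\subset X$. Let $W_1\geq0$
be small, smooth, radial, nonzero and compactly supported in
$\{a<|x|<a'\}$. Put $W_2(x)=\mu^2W_1(\mu x)$, where $\mu\neq1$ is so close to
$1$ that $W_2$ has the same properties.

In $B(0,a')$, the free field generated by $b$ is
$\sum c_{\ell m}r^\ell Y_{\ell m}$, and
$G_jb=\sum c_{\ell m}f_{j\ell}(r)Y_{\ell m}$. Here $f_{j\ell}$ is the unique
solution of the radial equation that is regular at $0$ and equals $r^\ell$
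plus a multiple of $r^{-\ell-1}$ beyond the support of $W_j$. By uniqueness,
$f_{2\ell}(r)=\mu^{-\ell}f_{1\ell}(\mu r)$. For $r\leq a$ both functions are
multiples of $r^\ell$, so they coincide there.
\end{proof}

\subsection{The Robin model with a variable impedance}

We finally turn to the bounded scalar model of \cite{AGJN}. Let $X$ be a
smooth bounded domain, and let $\eps_j\in L^\infty(X)$ with
$\operatorname{Im}\eps_j\geq0$. For $\operatorname{Re}\beta>0$ and
$g\in L^2(\partial X)$, let $u_j^\beta[g]$ be the solution of the well-posed
problem
\[
(\Delta+k^2\eps_j)u=0\ \text{ in }X,\qquad
\partial_\nu u-\ii\beta u=g\ \text{ on }\partial X .
\]
The model of \cite{AGJN} has $\beta=k$. If $\beta$ can be changed, no
geometric condition is needed.

\begin{theorem}\label{thm:imp}
Let $\omega\subset X$ be any nonempty open set, and let $\gamma_1,\gamma_2$ be
bounded and positive on $\omega$. Set $H_j^\beta[g]=\gamma_j|u_j^\beta[g]|^2$.
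Each of the following conditions implies that $\eps_1=\eps_2$ in $X$:
\begin{itemize}
\item[\textup{(a)}] $H_1^\beta[g]=H_2^\beta[g]$ almost everywhere in $\omega$,
for all $g$ and for two distinct values of $\beta$;
\item[\textup{(b)}] $\int_\omega H_1^\beta[g]=\int_\omega H_2^\beta[g]$, for
all $g$ and for all $\beta$ in a nonempty open subset of
$\{\operatorname{Re}\beta>0\}$.
\end{itemize}
\end{theorem}

\begin{proof}
Let $\mathcal H_j$ be the Hilbert space of $H^1(X)$ solutions of the $j$th
equation with $\partial_\nu u\in L^2(\partial X)$. Define the isomorphism
$J_\beta:\mathcal H_1\to\mathcal H_2$ by $J_\beta u_1^\beta[g]=u_2^\beta[g]$.
It suffices to show that $J_\beta=J_{\beta'}$ for some $\beta\neq\beta'$.
Indeed, $u$ and $J_\beta u$ then share two independent Robin data, so they
have the same Cauchy data. Since $L^2(\partial X)$ is dense in
$H^{-1/2}(\partial X)$, the full sets of Cauchy data coincide, and Proposition
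\ref{prop:full}(i) applies.

(a) Let $\beta,\beta'$ be the two values, and put
$\mathcal C=J_\beta J_{\beta'}^{-1}$. If $u=J_{\beta'}^{-1}v$, the
$\beta$-Robin datum of $\mathcal Cv-v$ is
$\ii(\beta'-\beta)(u-v)|_{\partial X}$. Hence $\mathcal C-I$ is compact, and
$\mathcal C$ has countable spectrum.

For almost every $x\in\omega$, the continuous linear functionals
$g\mapsto u_j^\beta[g](x)$, $j=1,2$, have proportional moduli. They are
therefore nonzero multiples of each other. The same holds for $\beta'$, so
$(\mathcal Cv)(x)=c(x)v(x)$ for all $v\in\mathcal H_2$. Choose a ball
$\omega_0\subset\omega$ on which some $v_0\in\mathcal H_2$ has no zero. On
$\omega_0$ we may take $c=\mathcal Cv_0/v_0$, which is continuous, and the
identity then holds at every point of $\omega_0$. It says that evaluation at
$x$ is an eigenvector of the transpose of $\mathcal C$ with eigenvalue $c(x)$.
Thus $c$ takes countably many values on $\omega_0$, and so it is constant
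there. Unique continuation gives $\mathcal C=cI$. As $\mathcal C-I$ is
compact, $c=1$.

(b) For fixed $g,g'$, the function
\[
\int_\omega\gamma_1u_1^\beta[g]\,\ol{u_1^{\beta'}[g']}
-\int_\omega\gamma_2u_2^\beta[g]\,\ol{u_2^{\beta'}[g']}
\]
is holomorphic in $\beta$ and antiholomorphic in $\beta'$. By polarization, it
vanishes for $\beta=\beta'$ in an open set. Hence it vanishes identically.
Given $u\in\mathcal H_1$, write $u=u_1^\beta[g]=u_1^{\beta'}[g']$. Expanding
the square, we get
\[
\int_\omega\gamma_2|J_\beta u-J_{\beta'}u|^2
=\int_\omega\gamma_1\big|u_1^\beta[g]-u_1^{\beta'}[g']\big|^2=0 .
\]
Unique continuation gives $J_\beta=J_{\beta'}$.
\end{proof}

\section{Conclusion}

We have shown that the total heat in a proper set of sensors determines the
electromagnetic coefficients of the whole body at one frequency, and that it
determines the full scattering data with H\"older stability. Two sensors
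suffice in every body other than a ball.

One case of the problem raised in \cite{AGJN} is not settled here. It is the
case of an observation set contained in a ball inside the body, with $k>0$ and
a fixed exterior medium. Proposition \ref{prop:sharp} shows that a positive
answer would have to use the positivity of $k$. Likewise, we have not treated
the Robin model with a single impedance. Our results use all currents in the
antenna, and the exponent $\alpha$ is not explicit. Quantifying it in terms of
the positions of the sensors would be a natural first step towards a numerical
method.

\end{document}
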